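\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.5in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\UF}{\mathbf{UF}}
\newcommand{\ST}{\mathbf{ST}}
\newcommand{\LEM}{\mathbf{LEM}}
\newcommand{\Cone}{\mathbf{C}_1}
\newcommand{\Ctwo}{\mathbf{C}_2}
\newcommand{\BU}{\mathbf{BU}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}[1]{\Vert #1 \Vert}

\title{Univalence is not conservative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the univalence axiom proves theorems about sets which set-level type theory does not. We give a first-order sentence about the category of sets which follows from univalence, but which fails in a model of extensional type theory with the same hierarchy of universes, excluded middle, dependent choice and quotient inductive types. The sentence is a weak choice principle, and a second such principle, coming from one dimension higher, does not follow from the first. The same method produces a well-pointed topos with a natural numbers object and enough universes which is not the category of sets in any elementary $\infty$-topos. It also shows that the cumulative hierarchy of Homotopy Type Theory with excluded middle refutes a statement which Morris proved consistent with $\mathbf{ZF}$. Quantification over all sets is essential here: every sentence of higher-order arithmetic which follows from univalence and excluded middle is a theorem of $\mathbf{ZF}$ with inaccessible cardinals.
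\end{abstract}

\maketitle

\section{Introduction}

In Homotopy Type Theory the sets are the types whose identity types are propositions, and ordinary mathematics is developed in terms of these. It is natural to ask whether the surrounding higher types have any effect on them. The question has a logical and a categorical form. Does the univalence axiom prove statements about sets which cannot be proved in a type theory where all types are sets? And is every elementary topos with a natural numbers object and enough universes the category of sets in an elementary $\infty$-topos, in the sense of \cite{shulman17,rasekh18}?

The positive evidence is considerable. Every Grothendieck topos is the category of sets in an $\infty$-topos \cite{lurie09}, and the latter is a model of univalence \cite{shulman19}. Higher-dimensional versions of realizability toposes have been studied in \cite{vandenberg20,awodeyemmenegger25,maruyama26}. Nevertheless, we will show that univalence does prove new statements about sets and that there are toposes which cannot be extended.

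Our starting point is van den Berg's paper \cite{vandenberg20}. It deals with a difficulty in the effective topos, going back to \cite{hylandetal90}: a family can be small in a local sense, fibre by fibre, without being a pullback of the generic small family. His remedy is to go up one dimension and use a universe whose paths are the isomorphisms between small sets. For such a univalent universe the difference between local and global smallness disappears, because the fibres can be classified in at most one way.

We will read this remedy as a constraint. Suppose that we have a family of sets, each of which has two elements, although no bijections with $2$ are given. If there is a univalent universe containing $2$, then the entire family lives in that universe, wherever it came from. So over a fixed base there can only be boundedly many such families. This conclusion mentions nothing but sets, and without the axiom of choice there is no reason for it to be true. We will call it $\Cone$. Applying the same reasoning to families of groupoids gives a second statement about sets, $\Ctwo$, which concerns the lifting of torsors along central extensions.

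Most of the work consists in showing that these statements fail in models which have everything else that one could ask of a set-level type theory. In particular, the models must have all the universes, so that the effect is not one of consistency strength. They must also have quotient inductive types. For Lumsdaine and Shulman \cite{lumsdaineshulman20} have given a higher inductive type which, granting the consistency of large cardinals, cannot be constructed in $\mathbf{ZF}$. Their type is a set and has nothing to do with univalence, and it exists in our models.

Several ingredients have predecessors. Blass \cite{blass83} discovered that torsors over a discrete set measure failures of choice, and Makkai \cite{makkai96} saw that some choice is needed to keep categories of anafunctors small. Permutation models and symmetric extensions with a large supply of independent failures of choice were used by Roberts \cite{roberts15} and Karagila \cite{karagila14} to refute the principle WISC. On the type-theoretic side, the closest result is the theorem of Christensen and Flaten \cite{christensenflaten23} that $\mathrm{Ext}^1$ is small in Homotopy Type Theory, which rests on the smallness of classifying types (see also \cite{rijke17}). Our proof of $\Cone$ is an argument of this kind, arranged so that it needs no higher inductive types beyond propositional truncation. What we believe to be new are the independence results in Section 6, the topos in Section 7 and the consequence for the cumulative hierarchy in Section 4. In Section 8 we complement these with a conservativity theorem for higher-order arithmetic.

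Two limitations should be mentioned. The conservativity theorem is proved for classical theories only, and it compares type theory with a set theory having a proper class of inaccessibles. Also, the universes in our topos are universes in the sense of \cite{streicher05}, which are not required to satisfy descent. We return to both points at the end.

In Sections 3 and 4 we reason inside type theory, and results which use excluded middle are labelled {\bf (LEM)}. In Sections 5--7 the metatheory is $\mathbf{ZFC}$ with infinitely many inaccessible cardinals.

\section{Type theories and sentences about sets}

\subsection{The theories} Our base theory is intensional Martin-L\"of type theory with $\Sigma$-, $\Pi$- and identity types, binary sums, the types $0$, $1$ and $\mathbb{N}$, cumulative universes $\U_0 : \U_1 : \ldots$, function extensionality and propositional truncation $\tr{-}$. No definitional equality is assumed for truncation. We use the terminology of \cite{hottbook}; in particular, ``there is'' always refers to the truncated existential quantifier. We write $\LEM_n$ for the statement that the propositions in $\U_n$ are decidable and $\LEM$ for all of these together.

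\begin{defi}
The theory $\UF$ is the base theory together with the univalence axiom for each universe. The theory $\ST$ is the base theory together with:
\begin{enumerate}
\item equality reflection, so that every type is a set;
\item $\LEM$ and the axiom of dependent choice;
\item $W$-types and effective quotients in each universe;
\item for each equational theory in $\U_n$, an algebra in $\U_n$ which is initial among the algebras in all universes.
\end{enumerate}
\end{defi}

In (4) an equational theory consists of a set of operation symbols, each with an arbitrary set as its arity, and a set of equations between terms. These initial algebras are the quotient inductive types of \cite{fioreetal22}. Note that $\LEM$ turns $2$ into a subobject classifier, so $\ST$ also has propositional resizing and power sets.

\subsection{The sentences} By a \emph{sentence about sets} we mean a first-order sentence in the language of categories, in which equality is only applied to parallel arrows. We say that such a sentence \emph{holds in $\U_n$} if it holds in the category of sets in $\U_n$. This is a type of the base theory, so it is the same statement in $\UF$ as in $\ST$. Families of sets can be coded as maps in the usual way, and groups, actions and well-orderings can be expressed. Excluded middle is itself a sentence about sets.

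A \emph{double cover} of a set $X$ is a map $Y \to X$ each of whose fibres has exactly two elements. A \emph{double extension} is a surjective group homomorphism $\widetilde{\Gamma} \to \Gamma$ whose kernel has exactly two elements. A \emph{$\Gamma$-torsor} is an inhabited set with a free and transitive right action of $\Gamma$. A \emph{lift} of a $\Gamma$-torsor $A$ along a double extension is a $\widetilde{\Gamma}$-torsor $P$ with an equivariant map $P \to A$. Every element $a \in A$ determines a lift $P_a$, namely $\widetilde{\Gamma}$ itself with the map $g \mapsto a \cdot g$.

\begin{defi}
We consider the following sentences about sets.
\begin{enumerate}
\item[($\Cone$)] For every $X$ there is a well-ordered set $W$ such that in every $W$-indexed family of double covers of $X$ two members with distinct indices are isomorphic over $X$.
\item[($\Ctwo$)] For every $X$ there is a well-ordered set $W$ with the following property. Given double extensions $\widetilde{\Gamma}_w \to \Gamma_w$ and $\Gamma_w$-torsors $A_{w,x}$, for $w \in W$ and $x \in X$, there are $v \neq w$ and a family $(P_{x,b})$, indexed by $x \in X$ and $b \in A_{w,x}$, in which $P_{x,b}$ is a lift of $A_{v,x}$.
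\item[($\BU$)] For all $X$ and $K$ there is a set $Z$ with the following property. If every fibre of a map $Y \to X$ admits an injection into $K$, then $Y$ admits an injection into $Z$.
\end{enumerate}
\end{defi}

The name $\BU$ stands for ``bounded unions''. All three sentences follow from the axiom of choice: take $W = 2$ and $Z = X \times K$.

We will repeatedly use Hartogs' theorem: for every set $H$ there is a well-ordered set which admits no injection into $H$. Its usual proof, by isomorphism classes of well-ordered subsets of $H$, needs only classical higher-order logic. So it is available in $\U_n$ as soon as $\LEM_n$ holds.

\begin{lemm}\label{bucone}
{\bf (LEM)} $\BU$ implies $\Cone$.
\end{lemm}
\begin{proof}
Choose $Z$ for $X$ and $K = 2$. Every double cover of $X$ is isomorphic over $X$ to a subset of $X \times Z$. So its isomorphism class is determined by the set of all such subsets, which is an element of $H = \Pow\Pow(X \times Z)$. Now let $W$ be a well-ordered set with no injection into $H$.
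\end{proof}

\section{Two consequences of univalence}

In this section we work in $\UF$. The first lemma is well known; it says that for a univalent universe local smallness implies global smallness.

\begin{lemm}\label{localglobal}
Let $F : \U_m$ and let $(T_i)_{i : I}$ be a family of types, in any universe, such that $\tr{F \simeq T_i}$ for all $i$. Then one can construct $c : I \to \U_m$ together with equivalences $c(i) \simeq T_i$.
\end{lemm}
\begin{proof}
If the type $\sum_{S : \U_m} (S \simeq T_i)$ has an element $(S_0,e)$, then it is equivalent to $\sum_{S : \U_m} (S \simeq S_0)$, which is contractible by univalence. So it is a proposition, and we can eliminate the truncation into it.
\end{proof}

\begin{prop}\label{pigeonhole}
{\bf (LEM$_n$)} Let $m < n$, let $F : \U_m$ and let $X$ be a set in $\U_n$. There is a well-ordered set $W$ in $\U_n$ with the following property. If $(T_{w,x})$ is a family of types indexed by $W \times X$, in any universe, and $\tr{F \simeq T_{w,x}}$ for all $w$ and $x$, then there are $v \neq w$ with
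\[ \Big\Vert \prod_{x : X} (T_{v,x} \simeq T_{w,x}) \Big\Vert. \]
\end{prop}
\begin{proof}
The type $X \to \U_m$ belongs to $\U_n$, so $H = ((X \to \U_m) \to 2)$ is a set in $\U_n$. Let $W$ be a well-ordered set in $\U_n$ with no injection into $H$.

Given a family $T$, Lemma \ref{localglobal} provides $c_w : X \to \U_m$ with $c_w(x) \simeq T_{w,x}$. Define $h : W \to H$ by letting $h(w)(t) = 1$ if and only if $\tr{t = c_w}$. Since $h$ is not injective, there are $v \neq w$ with $h(v) = h(w)$. Evaluating both sides at $c_v$ gives $\tr{c_v = c_w}$, and the conclusion follows.
\end{proof}

To obtain $\Ctwo$ we will apply this proposition to the groupoid of two-element sets
\[ B = \sum_{S : \U_0} \tr{S \simeq 2}, \]
which belongs to $\U_1$.

\begin{lemm}\label{gerbe}
Let $\widetilde{\Gamma} \to \Gamma$ be a double extension and $A$ a $\Gamma$-torsor, all in $\U_n$. If $L(A)$ is the type of lifts of $A$ in $\U_n$, then $\tr{L(A) \simeq B}$.
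\end{lemm}
\begin{proof}
We are proving a proposition, so we may pick an element $a \in A$. For every lift $P$ the fibre of $P \to A$ over $a$ is a torsor under the kernel, and therefore has exactly two elements. By Lemma \ref{localglobal}, taking this fibre defines a map $e : L(A) \to B$.

By univalence, paths in $L(A)$ are isomorphisms of lifts. Each element of $P$ over $a$ determines an isomorphism $P_a \cong P$, so $L(A)$ is connected. The automorphisms of $P_a$ are the left multiplications by the two elements of the kernel, and these induce the two permutations of the fibre over $a$. So $e$ is a map between connected types which induces an equivalence on the loop space at $P_a$. Such a map is a surjective embedding, and hence an equivalence.
\end{proof}

\begin{theo}\label{provable}
{\bf (LEM$_n$)} The sentence $\Cone$ holds in $\U_n$ if $n \geq 1$, and the sentence $\Ctwo$ holds in $\U_n$ if $n \geq 2$.
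\end{theo}
\begin{proof}
For $\Cone$, apply Proposition \ref{pigeonhole} with $F = 2$ and $m = 0$, letting $T_{w,x}$ be the fibre over $x$ of the double cover with index $w$.

For $\Ctwo$, apply it with $F = B$ and $m = 1$. By Lemma \ref{gerbe} we may take $T_{w,x} = L(A_{w,x})$. We obtain $v \neq w$, and, as we are proving a proposition, we may assume that we have equivalences $e_x : L(A_{w,x}) \simeq L(A_{v,x})$. Put $P_{x,b} = e_x(P_b)$.
\end{proof}

\section{The cumulative hierarchy}

In this section only, we work in the full type theory of \cite{hottbook}, with its higher inductive types. We will use Rijke's theorem \cite{rijke17}: if $A$ is a type in $\U_0$ and the identity types of $C$ are equivalent to types in $\U_0$, then the image of any map $A \to C$ is equivalent to a type in $\U_0$. By univalence this applies to $C = \U_0$.

\begin{rema}
With this theorem the restrictions on $n$ in Theorem \ref{provable} disappear. Indeed, $B$ is now equivalent to a type in $\U_0$. Moreover, for $F : \U_0$ we can replace $\U_m$ in the proof of Proposition \ref{pigeonhole} by a copy in $\U_0$ of the image of $F : 1 \to \U_0$.
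\end{rema}

Let $V$ be the cumulative hierarchy over $\U_0$, as in \cite[Section 10.5]{hottbook}. We recall that every map from a type in $\U_0$ to $V$ has an element of $V$ as its range, that the members of any $v \in V$ form a set $[v]$ in $\U_0$, and that $\in$-induction holds for all predicates. With excluded middle $V$ is a model of $\mathbf{ZF}$ (this is the part of \cite[Theorem 10.5.11]{hottbook} which does not concern the axiom of choice), and every map $[u] \to [v]$ has a graph in $V$.

\begin{theo}\label{vbu}
{\bf (LEM)} The cumulative hierarchy $V$ satisfies $\BU$.
\end{theo}
\begin{proof}
Fix $X, K \in V$. Let $\mathcal{K}$ be the image of the map $([K] \to 2) \to \U_0$ which sends a subset of $[K]$ to its underlying type. By Rijke's theorem $\mathcal{K}$ is equivalent to a type in $\U_0$, and hence so is $T = ([X] \to \mathcal{K})$.

For $t : T$, let $\rho(t)$ be the least ordinal $\gamma$ of $V$ for which there is a $v \in V_\gamma$ with $\tr{[v] \simeq \sum_{x} t(x)}$, and let $\rho(t) = 0$ if there is no such ordinal. The range of $\rho$ is an element of $V$. Let $\alpha$ be its union.

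Suppose that $Y \to X$ is a function in $V$ all of whose fibres admit injections into $K$. Since membership of $\mathcal{K}$ is a proposition, the fibres define an element $t : T$, and $\sum_x t(x) \simeq [Y]$. So there are $v \in V_\alpha$ and a bijection $[Y] \simeq [v]$. Its graph belongs to $V$ and $v \subseteq V_\alpha$. Therefore $Z = V_\alpha$ is as required.
\end{proof}

Morris showed that the following statement is consistent with $\mathbf{ZF}$ (a proof can be found in \cite{karagila20}): for every ordinal $\alpha$ there is a set $A$ which is a countable union of countable sets and whose power set can be mapped onto $\aleph_\alpha$.

\begin{coro}\label{morris}
{\bf (LEM)} Morris's statement is false in $V$.
\end{coro}
\begin{proof}
A countable union of countable sets can be made disjoint. So by $\BU$, with $X = K = \omega$, all such unions inject into a single set $Z$. If the power set of one of them maps onto $\aleph_\alpha$, then $\aleph_\alpha$ injects into $\Pow\Pow(Z)$. By Hartogs' theorem this fails for some $\alpha$.
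\end{proof}

\section{Permutation models with universes}

We will now build models of $\ST$. We work in $\mathbf{ZFC}$ with atoms, which can be interpreted in $\mathbf{ZFC}$; for the general theory of permutation models, see \cite[Chapter 4]{jech73}. Cardinalities will always be computed in this ambient universe.

\subsection{Definition} Let $\kappa_0 < \kappa_1 < \ldots$ be inaccessible cardinals with supremum $\theta$. The construction depends on a sequence of groups $(\Gamma_\xi)_{\xi < \theta}$, built without atoms, such that $\Gamma_\xi \in V_{\kappa_n}$ whenever $\xi < \kappa_n$.

For every \emph{coordinate} $(\xi,i) \in \theta \times \omega_1$ we take a block of atoms $A_{\xi,i}$ which is a copy of $\Gamma_\xi$. We write $A_{<\beta}$ for the union of the blocks with $\xi < \beta$. The group
\[ G = \prod_{(\xi,i) \in \theta \times \omega_1} \Gamma_\xi \]
acts on the atoms by left multiplication in each block, and hence on all sets. For a set $E$ of coordinates, let $G_E$ be the normal subgroup of those elements which are trivial at all coordinates in $E$. A \emph{support} of $x$ is a countable set $E$ such that $G_E$ fixes $x$.

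Let $M$ be the class of those $x$ for which every element of the transitive closure of $\{x\}$ has a support. This is a transitive model of $\mathbf{ZF}$ with atoms. Right multiplication makes $A_{\xi,i}$ into a $\Gamma_\xi$-torsor. As it commutes with the action of $G$, the family of all these torsors belongs to $M$.

\begin{defi}
Let $U_n$ be the set of those $x \in M$ whose transitive closure has fewer than $\kappa_n$ elements and contains only atoms from $A_{<\kappa_n}$.
\end{defi}

Each $U_n$ is fixed by $G$ and has cardinality $\kappa_n$, so $U_n \in U_{n+1}$. Because $\kappa_n$ is inaccessible, $U_n$ is a Grothendieck universe from the point of view of $M$: it is transitive, contains $\omega$, and is closed under pairs, under the power sets of $M$, and under unions of families in $M$ indexed by its members. It contains $A_{<\beta}$ for every $\beta < \kappa_n$. From now on $\Pow$ denotes the power set in $M$.

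\subsection{Bounding sets} The following lemma will be used twice.

\begin{lemm}\label{copy}
Let $Y \in M$ be a set with support $E$ and with at most $\mu$ elements. If $G_{E \cup (\beta \times \omega_1)}$ fixes every element of $Y$, then $M$ contains an injection
\[ Y \to \mu \times \Pow\Pow(A_{<\beta}). \]
\end{lemm}
\begin{proof}
Choose representatives $y_\nu$ of the orbits of $G_E$ on $Y$, indexed by ordinals $\nu < \mu$. Let $S_\nu$ be the stabiliser of $y_\nu$ in $G_E$. Choose a support $F_\nu$ of $y_\nu$ and put $F'_\nu = F_\nu \cap (\beta \times \omega_1)$.

An element of $G_{E \cup F'_\nu}$ is the product of its restrictions to $\beta \times \omega_1$ and to the complement of that set. The first factor belongs to $G_{E \cup F_\nu}$ and the second to $G_{E \cup (\beta \times \omega_1)}$, so both fix $y_\nu$. Hence $G_{E \cup F'_\nu} \subseteq S_\nu$.

Let $a_\nu$ be the set containing the unit element from each block with coordinate in $F'_\nu$. Its stabiliser in $G$ is $G_{F'_\nu}$. Put
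\[ c_\nu = \{ \, g a_\nu \, : \, g \in S_\nu \, \}. \]
The stabiliser of $c_\nu$ in $G_E$ is $S_\nu$. For if $h \in G_E$ fixes $c_\nu$, then $h a_\nu = g a_\nu$ for some $g \in S_\nu$, and so $g^{-1}h \in G_{E \cup F'_\nu} \subseteq S_\nu$.

It follows that $g y_\nu \mapsto (\nu, g c_\nu)$, for $g \in G_E$, is a well-defined injection with support $E$. All the sets $g a_\nu$ and $g c_\nu$ have support $F'_\nu$, so this injection takes values in $\mu \times \Pow\Pow(A_{<\beta})$ and belongs to $M$.
\end{proof}

\begin{prop}\label{qits}
In $M$, every equational theory $\mathbb{T} \in U_n$ has an initial algebra, and it can be taken in $U_n$.
\end{prop}
\begin{proof}
Let $\nu < \kappa_n$ be the least infinite cardinal bounding the size of the transitive closure of $\mathbb{T}$, and let $\beta < \kappa_n$ be least such that all its atoms lie in $A_{<\beta}$. Then
\[ Z = 2^\nu \times \Pow\Pow(A_{<\beta}) \]
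belongs to $U_n$, where $2^\nu$ denotes a cardinal of the ambient universe. We claim that any algebra $C$ in $M$ which has no proper subalgebras in $M$ admits an injection into $Z$ in $M$.

Define in $M$ a transfinite sequence of subsets of $C$, the subset at each stage consisting of the values of the operations on families taken from earlier stages. Every arity has at most $\nu$ elements. So the stages below $\nu^+$ have at most $2^\nu$ elements each, and their union is a subalgebra. Hence $C$ has at most $2^\nu$ elements.

Let $E$ be a support of $C$ with its operations, and put $N = G_{E \cup (\beta \times \omega_1)}$. Since $N$ is normal, the elements of $C$ fixed by $N$ form a set with support $E$. This set is a subalgebra. Indeed, $N$ fixes every operation symbol and every element of every arity, so it fixes any family of fixed elements indexed by an arity, and hence also the value of the operation on that family. So $N$ fixes all elements of $C$, and the claim follows from Lemma \ref{copy}.

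Now form in $M$ the product of all algebras whose carrier is a subset of $Z$. It belongs to $U_n$. Every algebra has a least subalgebra, so by the claim this product has a homomorphism to every algebra. Its own least subalgebra is then initial, because the equaliser of two homomorphisms is a subalgebra.
\end{proof}

\begin{theo}\label{model}
The class $M$, with $\U_n$ interpreted by the sets in $U_n$, is a model of $\ST$.
\end{theo}
\begin{proof}
We carry out inside $M$ the usual interpretation of type theory in set theory (see \cite{aczel99}), which needs neither choice nor the absence of atoms. Types are sets, identity types and truncations are subsets of $\{\emptyset\}$, and quotients are sets of equivalence classes. This validates the base theory, equality reflection, quotients and $\LEM$.

A countable union of supports is a support, so $M$ contains every countable sequence of its elements. Therefore dependent choice holds. Initial algebras, and $W$-types in particular, are provided by Proposition \ref{qits}. The construction given there involves no choices and commutes with the action of $G$, so it is a function in $M$.
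\end{proof}

\section{Independence}

We will use two instances of the construction.

\begin{defi}
Let $M_1$ be the model in which every $\Gamma_\xi$ is $\mathbb{Z}/2$. Let $M_2$ be the model in which $\Gamma_\xi = \PSL_2(k_\xi)$, where $k_\xi$ is the field of rational functions over $\mathbb{Q}$ in the variables $t_\alpha$ with $\alpha < \omega_\xi$.
\end{defi}

The fields $k_\xi$ form an increasing chain, and $k_\xi$ has cardinality $\aleph_\xi$. In $M_2$ we have the double extensions $\SL_2(k_\xi) \to \PSL_2(k_\xi)$.

\begin{lemm}\label{nomaps}
Let $\xi \neq \eta$.
\begin{enumerate}
\item The model $M_1$ contains no family of functions $f_i : A_{\eta,i} \to A_{\xi,i}$ indexed by $i < \omega_1$.
\item The model $M_2$ contains no family $(P_{i,b})$, indexed by $i < \omega_1$ and $b \in A_{\eta,i}$, in which $P_{i,b}$ is a lift of $A_{\xi,i}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Suppose there is such a family. Choose $i$ such that $(\xi,i)$ lies outside one of its supports, and choose $b \in A_{\eta,i}$. Identify $\Gamma_\xi$ with the factor of $G$ at the coordinate $(\xi,i)$. This group fixes the family, as well as $i$ and $b$.

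In case (1) it therefore fixes $f_i(b)$. This is impossible, as it acts freely on $A_{\xi,i}$.

In case (2) it fixes the lift $P = P_{i,b}$. So it acts on $P$ by $\SL_2(k_\xi)$-equivariant bijections, and the map $P \to A_{\xi,i}$ commutes with this action. Choose $p \in P$ over the unit element and define $s(g) \in \SL_2(k_\xi)$ by $gp = p \cdot s(g)$. Then $s$ is a homomorphism and a section of $\SL_2(k_\xi) \to \PSL_2(k_\xi)$. But there is no such section, because the image of $\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$ has order $2$, while both of its preimages have order $4$.
\end{proof}

\begin{prop}\label{fails}
For every $n$, the sentence $\Cone$ fails in $\U_n$ in the model $M_1$, and the sentence $\Ctwo$ fails in $\U_n$ in the model $M_2$.
\end{prop}
\begin{proof}
Take $X = \omega_1$. A well-ordered set in $U_n$ is isomorphic in the model to an ordinal $\alpha < \kappa_n$. The family of torsors $A_{\xi,i}$ with $\xi < \alpha$ and $i < \omega_1$ belongs to $U_n$; in $M_1$ it is an $\alpha$-indexed family of double covers of $X$. By Lemma \ref{nomaps} it is a counterexample in both cases.
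\end{proof}

It remains to show that the failure of $\Ctwo$ in $M_2$ is not caused by a failure of $\Cone$. The point of using ever larger simple groups is that they cannot act on small sets.

\begin{lemm}\label{simple}
Let $k$ be a field of characteristic $0$ and let $(k_j)_{j \in J}$ be extensions of $k$. Every homomorphism from $\prod_j \PSL_2(k_j)$ to a group with fewer elements than $k$ is trivial.
\end{lemm}
\begin{proof}
The group $\PSL_2(k)$ is simple and has the same cardinality as $k$. So the kernel contains its diagonal image, and in particular the constant family with value $d = \mathrm{diag}(2,1/2)$. Write $u(t)$ and $l(t)$ for the upper and lower unitriangular matrices with entry $t$. We have
\[ d\,u(t)\,d^{-1}u(t)^{-1} = u(3t) \quad \mbox{and} \quad d\,l(t)\,d^{-1}l(t)^{-1} = l(-3t/4). \]
Since the kernel is normal, it contains all families of the form $(u(t_j))_j$ or $(l(t_j))_j$.

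These families generate the product, because every element of $\SL_2(k_j)$ can be written as $u(t_1)l(t_2)u(t_3)l(t_4)$. Indeed, a matrix whose lower left entry is non-zero has the form $u(t_1)l(t_2)u(t_3)$, and any other matrix acquires this property when multiplied on the right by $l(1)$.
\end{proof}

\begin{prop}\label{buholds}
For every $n$, the sentence $\BU$ holds in $\U_n$ in the model $M_2$.
\end{prop}
\begin{proof}
Given $X, K \in U_n$, let $\mu < \kappa_n$ be an infinite cardinal which is at least the size of $X \times K$. Choose $\beta < \kappa_n$ with $\aleph_\beta > 2^\mu$. Then $Z = \mu \times \Pow\Pow(A_{<\beta})$ belongs to $U_n$.

Suppose that every fibre of $Y \to X$ admits an injection into $K$. Then $Y$ has at most $\mu$ elements, and hence at most $2^\mu$ permutations. Let $E$ be a support of $Y$. The group $G_{E \cup (\beta \times \omega_1)}$ acts on $Y$, and it is a product of groups $\PSL_2(k_\xi)$ with $k_\xi \supseteq k_\beta$. By Lemma \ref{simple} the action is trivial. So by Lemma \ref{copy} there is an injection $Y \to Z$ in $M_2$.
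\end{proof}

\begin{theo}\label{independence}
There is no $n$ for which $\ST$ proves that $\Cone$ holds in $\U_n$. There is also no $n$ for which $\ST$ proves that $\Ctwo$ holds in $\U_n$, even if one adds the axioms that $\BU$ and $\Cone$ hold in every universe.
\end{theo}
\begin{proof}
This follows from Theorem \ref{model}, Propositions \ref{fails} and \ref{buholds}, and Lemma \ref{bucone}.
\end{proof}

\begin{rema}
Excluded middle need not be added to $\UF$ to obtain a failure of conservativity. By Theorem \ref{provable}, the theory $\UF$ proves that the sentence ``excluded middle implies $\Cone$'' holds in $\U_1$. This cannot be proved in $\ST$, and so it cannot be proved in any constructive subsystem of $\ST$ either.
\end{rema}

\section{A topos without a univalent extension}

Let $\mathcal{S}$ be the category whose objects are the sets in $\bigcup_n U_n$ in the model $M_1$, and whose morphisms are the functions in $M_1$ between them. This is a well-pointed Boolean topos with a natural numbers object. The sets $U_n$ determine a hierarchy of universes in $\mathcal{S}$ in the sense of \cite{streicher05}, and every morphism is a pullback of the generic family of one of them.

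We will show that $\mathcal{S}$ has no higher-dimensional extension, even in a rather weak sense. We use the language of path categories \cite{bergmoerdijk18}. Homotopy $\Pi$-types, sets, propositional fibrations, representations and univalent fibrations are defined as in \cite[Section 2]{vandenberg20}.

\begin{defi}\label{extension}
A \emph{univalent extension} of a topos $\mathcal{E}$ is a path category $\mathcal{C}$ with homotopy $\Pi$-types such that:
\begin{enumerate}
\item the homotopy category of the sets in $\mathcal{C}$ is equivalent to $\mathcal{E}$;
\item the propositional fibrations have a representation whose base $\Omega$ is a set;
\item there is a univalent fibration $\mathrm{El} \to U$ which has the object $2$ of $\mathcal{E}$ as its fibre over some point $1 \to U$.
\end{enumerate}
\end{defi}

Conditions (2) and (3) are modelled on the path category $\mathbb{EFF}_1$ of \cite{vandenberg20}. Note that we do not ask $U$ to be closed under any type formers.

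\begin{theo}\label{topos}
The topos $\mathcal{S}$ does not have a univalent extension.
\end{theo}
\begin{proof}
Suppose $\mathcal{C}$ is one. We will write $\sum$, $\prod$ and $=$ for composites of fibrations, homotopy $\Pi$-types and path objects. The sets in $\mathcal{C}$ are closed under these operations, so homotopy pullbacks and homotopy $\Pi$-types of sets are the pullbacks and dependent products of $\mathcal{S}$. A propositional fibration over a set is a monomorphism in $\mathcal{S}$. The initial object $0$ of $\mathcal{S}$ is subterminal, so it is a proposition in $\mathcal{C}$, and it has no points.

Put $X = \omega_1$ and consider the homotopy exponential
\[ H = \Omega^{(U^X)}. \]
This is a set, because $\Omega$ is, so we may regard it as an object of $\mathcal{S}$. Choose an ordinal $\alpha < \theta$ whose cardinality exceeds that of $H$. Let $A \to \alpha \times X$ be a fibration representing the double cover with fibres $A_{\xi,i}$.

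First we show that $A$ is classified by $U$. Consider the fibration $S \to \alpha \times X$ with fibres
\[ S_{\xi,i} = \sum_{u : U} (\mathrm{El}(u) \simeq A_{\xi,i}). \]
It is propositional by univalence, as in Lemma \ref{localglobal}, and so it is a monomorphism in $\mathcal{S}$. The pullback of $A \to \alpha \times X$ along itself is isomorphic in $\mathcal{S}$ to the projection $A \times 2 \to A$. By condition (3) this implies that $A \to \alpha \times X$ factors through $S$. Since that map is an epimorphism, $S \to \alpha \times X$ is an isomorphism in $\mathcal{S}$. Its inverse yields a map $c : \alpha \to U^X$ together with equivalences $\mathrm{El}(c_\xi(i)) \simeq A_{\xi,i}$.

Now consider the propositional fibration $N$ over $\alpha \times U^X$ with fibres
\[ N(\xi,t) = \big( (t = c_\xi) \to 0 \big). \]
By condition (2) it is classified by a map to $\Omega$, whose transpose is a morphism $h : \alpha \to H$ in $\mathcal{S}$. We claim that $h$ is injective, which contradicts the choice of $\alpha$.

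So let $\xi \neq \eta$ be elements of $\alpha$. Transport gives a map
\[ (c_\eta = c_\xi) \to \prod_{i : X} (A_{\eta,i} \to A_{\xi,i}). \]
Its codomain is a set and can be computed in $\mathcal{S}$, where it is $0$ by Lemma \ref{nomaps}. Hence $N(\xi,c_\eta)$ has a point. On the other hand, $N(\eta,c_\eta)$ has no point, since applying one to the reflexivity path would give a point of $0$. So $h(\xi)$ and $h(\eta)$ take different values at $c_\eta$.
\end{proof}

\begin{coro}\label{infty}
The topos $\mathcal{S}$ is not equivalent to the category of $0$-truncated objects in any elementary $\infty$-topos in the sense of \cite{shulman17,rasekh18}.
\end{coro}
\begin{proof}
An elementary $\infty$-topos is locally cartesian closed and has a subobject classifier, which is $0$-truncated. It also has an object classifier containing $2$, and this is a univalent map (see \cite{gepnerkock17}). Nothing else was used in the previous proof, which applies with arbitrary maps in place of fibrations and diagonals in place of path objects.
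\end{proof}

\section{Higher-order arithmetic}

The sentences $\Cone$ and $\Ctwo$ assert the existence of a set $W$ without saying how large it has to be. We will now show that, classically, some such unbounded quantifier is unavoidable. By a sentence of \emph{higher-order arithmetic} we mean one whose quantifiers range over $\mathbb{N}$ and its finitely iterated power sets.

We need a theorem of Shulman \cite[Theorem 11.2]{shulman19}: every Grothendieck $\infty$-topos interprets Martin-L\"of type theory with function extensionality, with as many univalent universes as there are inaccessible cardinals above a certain bound. The other ingredient is a topos-theoretic form of Grigorieff's theorem \cite{grigorieff75} that $L(X)$ is a symmetric extension of a model of choice (compare \cite{blassscedrov89}). For this we give a direct argument. In $\mathbf{ZF}$ we call an ordinal $\kappa > \omega$ \emph{inaccessible} if there is no cofinal map $V_\alpha \to \kappa$ with $\alpha < \kappa$.

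\begin{theo}\label{bounded}
Let $\varphi$ be a sentence of higher-order arithmetic. If $\UF + \LEM$ proves $\varphi$, then so does $\mathbf{ZF}$ together with the axiom that there is a proper class of inaccessibles.
\end{theo}
\begin{proof}
We argue in this set theory, assume that $\varphi$ is false, and show that $\UF + \LEM$ does not prove it.

Choose $k$ such that the quantifiers in $\varphi$ range over subsets of $X = V_{\omega+k}$. The inner model $L(X)$ has the same $V_{\omega+k}$, so $\varphi$ is false in it. From now on ``ordinal definable'' and $\mathrm{HOD}$ are understood in the sense of $L(X)$. We recall that $\mathrm{HOD}$ is a model of $\mathbf{ZFC}$, and that every element of $L(X)$ is definable in $L(X)$ from ordinals and a finite sequence of elements of $X$. The inaccessibles remain inaccessible in $\mathrm{HOD}$.

Let $\mathcal{D}$ be the category of ordinal definable sets and ordinal definable functions. It is closed under the finite limits and power sets of $L(X)$, and it contains $\omega$. So it is a Boolean topos with a natural numbers object, and the forgetful functor to the sets of $L(X)$ is logical. In particular, $\varphi$ is not valid in $\mathcal{D}$.

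Using the definable well-ordering of the ordinal definable sets, we can code the objects and arrows of $\mathcal{D}$ by ordinals. Every ordinal definable set of ordinals lies in $\mathrm{HOD}$. Therefore $\mathrm{HOD}$ satisfies $\mathbf{ZFC}$ with $\mathcal{D}$ as an additional predicate, and from its point of view $\mathcal{D}$ is locally small. A family of objects or arrows which lies in $\mathrm{HOD}$ is an ordinal definable family, so disjoint unions give $\mathcal{D}$ small coproducts. Finally, every element of an object $Y$ of $\mathcal{D}$ is in the range of an arrow $D \to Y$, where $D$ is an ordinal definable subset of $X^{<\omega}$. These objects $D$ therefore form a generating set. By Giraud's theorem, $\mathcal{D}$ is equivalent to the topos of sheaves on a small site in $\mathrm{HOD}$.

Working in $\mathrm{HOD}$, take a Grothendieck $\infty$-topos whose category of $0$-truncated objects is this topos \cite[Section 6.4.5]{lurie09}. Its subobject classifier is $0$-truncated, so it is the subobject classifier $2$ of $\mathcal{D}$. By Shulman's theorem we obtain a model of $\UF + \LEM$, in which propositional truncation can be interpreted by double negation. The interpretation of $\varphi$ only involves $0$-truncated objects and agrees with its interpretation in $\mathcal{D}$. So $\varphi$ is not valid in this model. Since $\mathrm{HOD}$ contains all natural numbers, and hence all derivations, $\UF + \LEM$ does not prove $\varphi$.
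\end{proof}

So univalence and excluded middle yield no fragment of choice in higher-order arithmetic which is not already provable in $\mathbf{ZF}$ with inaccessibles.

\section{Conclusion and directions for future research}

We collect our main results. They assume infinitely many inaccessible cardinals in the metatheory.

\begin{theo}
Univalence is not conservative over extensional type theory with universes, excluded middle, dependent choice and quotient inductive types, for first-order sentences about the category of sets. Univalence and excluded middle prove $\Cone$ and $\Ctwo$ in all universes from $\U_2$ onwards. The set-level theory does not prove $\Cone$ in any universe, and it does not prove $\Ctwo$ in any universe even with the help of $\Cone$.
\end{theo}

\begin{theo}
There is a well-pointed topos with a natural numbers object, in which every morphism belongs to a universe, and which is not the category of sets in any elementary $\infty$-topos.
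\end{theo}

Several questions are left open.

\begin{description}
\item[Axiomatising the sets] We do not have a description of all sentences about sets which follow from univalence. The step from $\Cone$ to $\Ctwo$ cannot simply be repeated. It relied on the fact that an element of the groupoid $L(A)$ is a set with structure, and one dimension higher the corresponding elements would themselves be groupoids.
\item[Constructive conservativity] The proof of Theorem \ref{bounded} makes essential use of classical logic. We do not know whether univalence with propositional resizing is conservative over the corresponding intuitionistic set-level theory for sentences of higher-order arithmetic. In the classical case it would be good to have a version with the same number of universes on both sides.
\item[Descent] In $\mathcal{S}$ there are double covers which belong to no given universe $U_n$, although they become trivial after pullback along an epimorphism. One may therefore ask whether a topos with a natural numbers object can be extended to an elementary $\infty$-topos as soon as it has enough universes satisfying descent. Our counterexample does not answer this.
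\end{description}

\end{document}
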